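\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate,tikz-cd}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.75,hscale=0.72]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\LL}{\mathbb L}
\newcommand{\Tan}{\mathcal T_{\mathrm{an}}(k)}
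\newcommand{\An}{\mathrm{An}_k}
\newcommand{\dAn}{\mathrm{dAn}_k}
\newcommand{\nAn}{\mathrm{nAn}_k}
\newcommand{\dAfd}{\mathrm{dAfd}_k}
\newcommand{\nAfd}{\mathrm{nAfd}_k}
\newcommand{\LRT}{\mathrm{LRT}_k}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\afd}{^{\mathrm{afd}}}
\newcommand{\alg}{^{\mathrm{alg}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\trunc}{\mathrm t_0}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Derived analytic spaces and their rings of functions]{Derived non-archimedean analytic spaces and their rings of functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Porta and Yu defined derived analytic spaces over a non-archimedean field $k$ by means of pregeometries. They proved that ordinary analytic spaces embed fully faithfully into them, and that fiber products exist. We extend their embedding to equivalences of $\infty$-categories, and we determine when pregeometries can be replaced by sheaves of derived rings:

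(1) For every $k$, derived affinoid spaces are anti-equivalent to derived affinoid algebras, taken either in solid vector spaces or in Ind-Banach spaces. Fiber products correspond to derived completed tensor products.

(2) If $k$ has characteristic $p>0$ and $[k:k^p]<\infty$, forgetting the analytic structure is an equivalence between derived analytic spaces and their naive counterparts, which carry only a sheaf of derived rings.

(3) For every other $k$, this forgetful functor is not faithful, not full, not essentially surjective, and not injective on equivalence classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\paragraph{\textbf{Motivations}}
Let $k$ be a field, complete for a nontrivial non-archimedean absolute value. Rigid geometry over $k$ is governed by rings of functions. An affinoid space is the same thing as an affinoid algebra, fiber products are completed tensor products, and a rigid space is a particular kind of locally ringed topos. Even the topology of an affinoid algebra is determined by its ring structure.

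Derived rigid geometry, as founded by Porta and Yu \cite{PY}, starts from much more data. The structure sheaf of a derived $k$-analytic space is a functor, defined on the category $\Tan$ of all smooth $k$-analytic spaces. Its value on the affine line is a sheaf of derived rings, and that sheaf alone is regarded in \cite{PY} as insufficient. Porta and Yu construct a fully faithful functor
\[ \Phi\colon\An\longrightarrow\dAn \]
from ordinary to derived $k$-analytic spaces, extend it to higher Deligne--Mumford stacks, and prove that $\dAn$ has fiber products.

These results describe the objects with discrete structure sheaf in classical terms. The purpose of this paper is to describe the other objects as well, together with their mapping spaces and fiber products, in terms of rings of functions.

\bigskip
\paragraph{\textbf{Basic ideas and main results}}
Our first description keeps track of topologies. Let $\cV$ be the category of solid $k$-vector spaces, or the left heart of the category of Ind-Banach spaces over $k$. A \emph{derived affinoid algebra} is an animated commutative algebra $R$ in $\cV$ such that $\pi_0R$ is an affinoid algebra and each $\pi_jR$ is a finite module over it, all with their canonical Banach topologies.

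\begin{thm}[cf.\ Theorem \ref{thm:algebras}]\label{intro:algebras}
For every $k$, the restriction of $\Phi$ to affinoid spaces extends to an anti-equivalence from the $\infty$-category of derived affinoid algebras in $\cV$ to the $\infty$-category $\dAfd$ of derived $k$-affinoid spaces. Its inverse $\Gamma_\cV$ refines the functor of global sections. For any morphisms $X\to Z\leftarrow Y$ in $\dAfd$, we have
\[ \Gamma_\cV(X\times_ZY)\simeq\Gamma_\cV(X)\otimes_{\Gamma_\cV(Z)}\Gamma_\cV(Y). \]
\end{thm}

Consequently, $\dAn$ is a full subcategory of the $\infty$-category of étale sheaves on derived affinoid algebras (Corollary \ref{cor:sheaves}).

Next we ask whether the topologies can be forgotten too. A \emph{naive derived $k$-analytic space} is a hypercomplete $\infty$-topos with a sheaf of animated $k$-algebras, whose truncation is locally a $k$-analytic space and whose homotopy sheaves are coherent. These objects form an $\infty$-category $\nAn$ containing $\An$. Forgetting the analytic structure gives the \emph{algebraization} functor
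\[ (-)\alg\colon\dAn\longrightarrow\nAn. \]
We say that $k$ is \emph{$F$-finite} if it has characteristic $p>0$ and $[k:k^p]<\infty$. Examples are the local fields $\mathbb F_q(\!(t)\!)$ and the perfectoid fields of characteristic $p$.

\begin{thm}[cf.\ Sections \ref{sec:finite} and \ref{sec:counter}]\label{intro:naive}
The following conditions are equivalent:
\begin{enumerate}[(i)]
\item The field $k$ is $F$-finite.
\item Algebraization is an equivalence $\dAn\simeq\nAn$.
\item Algebraization is faithful on homotopy categories.
\item Algebraization is full on homotopy categories.
\item Algebraization is essentially surjective.
\item For $X,X'\in\dAn$, if $X\alg\simeq(X')\alg$, then $X\simeq X'$.
\item Taking global sections is an anti-equivalence from $\dAfd$ to the $\infty$-category of animated $k$-algebras $A$ such that $\pi_0A$ is affinoid and each $\pi_jA$ is a finite $\pi_0A$-module.
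\end{enumerate}
\end{thm}

So over an $F$-finite field, $\Phi$ extends to an equivalence $\nAn\simeq\dAn$, and the naive definition is sufficient after all. Over any other field, conditions (iv), (v) and (vi) already fail for $1$-truncated structure sheaves.

The positive results have a common proof. We build every derived affinoid space from a polydisc by imposing equations of increasing homotopical degree. This is a purely algebraic operation, so any comparison reduces to computing the maps to a polydisc. For Theorem \ref{intro:algebras}, the computation rests on the idempotence of $k\langle x\rangle$ over $k[x]$ for the completed tensor product. Over an $F$-finite field, it rests on the vanishing of the algebraic cotangent complex of $k\langle x\rangle$ over $k[x]$. Over the remaining fields there are derivations that violate the chain rule, and we use local cohomology to turn them into global counterexamples.

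\bigskip
\paragraph{\textbf{Outline of the paper}}
Section \ref{sec:definitions} contains the definitions and the results of \cite{PY} on which we rely. In Section \ref{sec:closed}, we construct closed subspaces of polydiscs and deduce a recognition principle for $\dAfd$. We apply it to derived affinoid algebras in Section \ref{sec:algebras}, and to $F$-finite fields in Section \ref{sec:finite}. The counterexamples are in Section \ref{sec:counter}.

\bigskip
\paragraph{\textbf{Notations and terminology}}
As in \cite{PY}, $k$-analytic spaces are rigid spaces that are quasi-paracompact and quasi-separated. We put $P_n=k[x_1,\dots,x_n]$ and $T_n=k\langle x_1,\dots,x_n\rangle$. We write $\bA^n$ for the analytic affine space, $\bD^n=\Sp T_n$ and $\pt=\Sp k$, and we fix $\varpi\in k$ with $0<|\varpi|<1$.

We denote by $\CAlg_k$ the $\infty$-category of animated (that is, simplicial commutative) $k$-algebras. The same letter denotes such an algebra and its underlying space. Tensor products are derived. The symbols $\Omega$ and $\LL$ always denote the \emph{algebraic} Kähler differentials and cotangent complex. We use their standard relation to square-zero extensions and Postnikov towers, for rings and for sheaves of rings (see \cite{Ill} and \cite[\S 25.3]{SAG}).

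\bigskip
\paragraph{\textbf{Related works and further developments}}
In the complex setting, Lurie \cite[\S 4.4]{DAGV} observes that the algebraic structure sheaf determines a $0$-truncated analytic space, and that the finiteness properties behind this fact do not persist in the derived setting. Pridham \cite{Pri} reduces the structure needed in derived analytic geometry to entire functional calculus, in the complex case and in the overconvergent case in characteristic zero. António \cite{Ant} describes derived $k$-analytic spaces through formal models.

Ben-Bassat, Kelly and Kremnizer \cite{BKK} embed derived complex analytic geometry into geometry over Ind-Banach spaces. In their introduction, they leave the comparison with \cite{PY} to future work. Theorem \ref{intro:algebras} gives this comparison for affinoids, and hence for étale sheaves on them. For derived rigid geometry built directly on solid or Ind-Banach algebras, see Rodríguez Camargo \cite{RC} and Soor \cite{Soo}. We know of no earlier proof of either of our theorems.

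Several ingredients are borrowed. Lemma \ref{lem:tate} is the derived Tate acyclicity of \cite[\S 3]{PYHom}, stated for naive spaces. Fiber products along finite morphisms are computed in \cite[\S 4]{PYHom}. Section \ref{sec:closed} uses the usual cell attachments of derived algebra. It is close in spirit to the relative analytification of \cite[\S 6]{PYK} and to the universal property of derived manifolds \cite{CS}. The use of homotopy epimorphisms in Lemma \ref{lem:disc-V} follows \cite{BKK}, and the Frobenius argument in Lemma \ref{lem:frobenius} comes from \cite{GR}. The idea of storing a transcendental function in the moduli of a singularity goes back to Whitney \cite{Whi}. Two questions that we leave open are stated in Remark \ref{rem:separated}.

\section{Basic definitions}\label{sec:definitions}

In this section, we define the $\infty$-categories to be compared and record their elementary properties.

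\begin{defin}
An animated $k$-algebra $A$ is \emph{of affinoid type} if $\pi_0A$ is a $k$-affinoid algebra and each $\pi_jA$ is a finite $\pi_0A$-module. Such algebras span a full subcategory $\CAlg_k\afd\subset\CAlg_k$. We denote by $A^\circ\subset A$ the union of the connected components that are power-bounded in $\pi_0A$.
\end{defin}

Every $k$-algebra homomorphism between affinoid algebras is continuous \cite[6.1.3]{BGR}. So $A^\circ$ is well defined and functorial.

\begin{defin}
Let $\LRT$ be the $\infty$-category of pairs $X=(\cX,\cO_X)$, where $\cX$ is a hypercomplete $\infty$-topos and $\cO_X$ is a sheaf of animated $k$-algebras with $\pi_0\cO_X$ local. Morphisms are required to be $k$-linear, and local on $\pi_0$. We put
\[ \Gamma(X)=\cO_X(\mathbf 1_\cX)\in\CAlg_k,\qquad \trunc X=(\cX,\pi_0\cO_X),\qquad X_U=(\cX_{/U},\cO_X|_U). \]
We call $X$ a \emph{naive derived $k$-affinoid space} if $\trunc X$ is the hypercomplete étale ringed $\infty$-topos of a $k$-affinoid space and all the sheaves $\pi_j\cO_X$ are coherent. We call $X$ a \emph{naive derived $k$-analytic space} if $\mathbf 1_\cX$ is covered by objects $U$ such that $X_U$ is a naive derived $k$-affinoid space. We obtain full subcategories $\nAfd\subset\nAn\subset\LRT$.
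\end{defin}

Evaluating a $\Tan$-structure on $\bA^1$ gives a sheaf of animated $k$-algebras. This defines the algebraization $X\alg$ of a $\Tan$-structured $\infty$-topos $X$. By \cite[Definition 2.5]{PY}, $X$ is a \emph{derived $k$-analytic space} exactly when $X\alg\in\nAn$. We call it a \emph{derived $k$-affinoid space} when $X\alg\in\nAfd$. This agrees with \cite[Definition 7.3]{PY}; see Remark \ref{rem:affinoid}. From now on, $\cO_X$ and $\Gamma(X)$ refer to $X\alg$, and $\cO_X^{\mathrm{an}}$ denotes the $\Tan$-structure.

We will use the following results.
\begin{enumerate}
\item[(P1)] The functor $\Phi$ and the composite $\An\to\dAn\to\LRT$ are fully faithful \cite[Theorem 4.11, Lemmas 4.4, 4.5, 4.7 and 4.9]{PY}. Moreover, $\Phi$ preserves and detects étale morphisms and closed immersions \cite[Theorem 5.4]{PY}. We omit both embeddings from the notation.
\item[(P2)] For a smooth $k$-analytic space $V$ and $Z\in\dAn$, the space $\Map(Z,V)$ is the space of global sections of $\cO_Z^{\mathrm{an}}(V)$ \cite[Lemma 2.10, Remark 3.4]{PY}. In particular $\Map(Z,\bA^n)\simeq\Gamma(Z)^n$, and finite products of smooth spaces remain products in $\dAn$.
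\item[(P3)] Algebraization is conservative, and the truncation of a derived $k$-analytic space is a derived $k$-analytic space. A morphism is a closed immersion if and only if its truncation is one \cite[Lemma 3.13, Proposition 3.14, Corollary 3.24]{PY}.
\item[(P4)] Fiber products $X\times_ZY$ exist in $\dAn$. If $X,Y,Z$ have affinoid truncations in $\An$, so does $X\times_ZY$ \cite[Theorem 6.5 and its proof]{PY}. Suppose that $X\to Z$ is a closed immersion. Then $X\times_ZY\to Y$ is a closed immersion, the underlying hypercomplete $\infty$-topoi form a pullback square, and $\cO_{X\times_ZY}$ is the tensor product of the inverse images of $\cO_X$ and $\cO_Y$ over that of $\cO_Z$. If in addition the three truncations lie in $\An$, then $\trunc(X\times_ZY)$ is their fiber product in $\An$ \cite[Propositions 3.17 and 6.2]{PY}.
\end{enumerate}

\begin{lem}\label{lem:tate}
Let $X\in\nAfd$ and $A=\Gamma(X)$. Let $U$ be an affinoid space étale over $\trunc X$.
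\begin{enumerate}[(i)]
\item A connective $\cO_X$-module $\cF$ with coherent homotopy sheaves is the limit of its truncations, and $\pi_j(\cF(U))=(\pi_j\cF)(U)$. In particular, $A$ is of affinoid type and $A\to\cO_X(U)$ is flat.
\item Let $M$ be a connective $A$-module with finitely generated homotopy groups. Then $\cO_X\otimes_AM$ has coherent homotopy sheaves, and its value on $U$ is $\cO_X(U)\otimes_AM$.
\item The functor $\Gamma$ is conservative on $\nAfd$ and on $\dAfd$.
\end{enumerate}
\end{lem}

\begin{proof}
Coherent sheaves on an affinoid space come from finite modules and have no higher étale cohomology (see \cite[9.4.3]{BGR} and \cite[\S 3.2]{dJvdP}). So the formula in (i) holds for each $\tau_{\le m}\cF$, and $\pi_j\big((\lim_m\tau_{\le m}\cF)(U)\big)=(\pi_j\cF)(U)$. Therefore $\cF\to\lim_m\tau_{\le m}\cF$ is an isomorphism on homotopy sheaves. It is an equivalence by hypercompleteness. Since étale morphisms of affinoid algebras are flat, (i) follows.

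By flatness, the homotopy presheaves of $U\mapsto\cO_X(U)\otimes_AM$ are the coherent sheaves attached to the modules $\pi_jM$. Applying (i) to the associated sheaf gives (ii).

Let $f$ be a morphism in $\nAfd$ such that $\Gamma(f)$ is an equivalence. By (P1), $\trunc f$ comes from an isomorphism of affinoid spaces. By (i), $f$ induces isomorphisms of the homotopy sheaves, so it is an equivalence. The case of $\dAfd$ follows by (P3).
\end{proof}

\begin{lem}\label{lem:disc}
Let $Z\in\dAn$, and assume that $Z_0=\trunc(Z\alg)$ is an ordinary $k$-analytic space. Then $\Map(Z,\bD^n)$ is the union of those components of $\Gamma(Z)^n$ whose image in $\cO(Z_0)^n$ defines a morphism $Z_0\to\bD^n$. In particular, $\Map(Z,\bD^n)\simeq(\Gamma(Z)^\circ)^n$ for $Z\in\dAfd$.
\end{lem}

\begin{proof}
The morphism $\bD^n\to\bA^n$ is an open immersion. By \cite[Remark 2.3.4]{DAGV}, $\Map(Z,\bD^n)$ is the union of the components of $\Map(Z,\bA^n)$ on which the underlying geometric morphism factors through the corresponding open subtopos. This geometric morphism also underlies the induced morphism $Z_0\to\bA^n$ in $\LRT$. We conclude by (P1) and (P2).
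\end{proof}

\section{Closed subspaces of polydiscs}\label{sec:closed}

In this section, we show that derived affinoid spaces are algebraic relative to polydiscs, and we deduce a characterization of $\dAfd$.

We say that a morphism $Y'\to Y$ in $\dAn$ is \emph{$\Gamma$-cartesian} if, for every $Z\in\dAn$, the square
\begin{equation}\label{eq:cartesian}
\begin{tikzcd}
\Map(Z,Y')\arrow{r}\arrow{d}&\Map_{\CAlg_k}(\Gamma(Y'),\Gamma(Z))\arrow{d}\\
\Map(Z,Y)\arrow{r}&\Map_{\CAlg_k}(\Gamma(Y),\Gamma(Z))
\end{tikzcd}
\end{equation}
is a pullback. Such morphisms are stable under composition. We use the same terminology for any contravariant functor with values in $\CAlg_k$.

\begin{prop}\label{prop:cells}
Let $A\in\CAlg_k\afd$, and let $T_n\to A$ be surjective on $\pi_0$. There is a $\Gamma$-cartesian closed immersion $X_A\to\bD^n$ in $\dAfd$ with $\trunc X_A\simeq\Sp\pi_0A$, and with $\Gamma(X_A)\simeq A$ as $T_n$-algebras.
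\end{prop}

\begin{proof}
\emph{Step 1: attaching one cell.}
Let $S_j$ be the free animated $k$-algebra on one generator of degree $j$. Thus $S_0=P_1$ and $S_{j+1}=k\otimes_{S_j}k$. Define pointed objects of $\dAn$ by
\[ E_0=\bA^1,\qquad E_{j+1}=\pt\times_{E_j}\pt. \]
By (P2) and induction, $\Map(Z,E_j)\simeq\Map(S_j,\Gamma(Z))$. We claim that the base point $o\colon\pt\to E_j$ is a closed immersion and that
\begin{equation}\label{eq:origin}
o^{-1}\cO_{E_j}\otimes_{S_j}k\simeq\cO_\pt.
\end{equation}
For $j=0$, this holds because the coordinate is a nonzerodivisor generating the ideal of the origin. If it holds for $j$, then (P4) gives $\trunc E_{j+1}=\pt$ and
\[ \cO_{E_{j+1}}\simeq\cO_\pt\otimes_{S_j}k\simeq\cO_\pt\otimes_kS_{j+1}, \]
so it holds for $j+1$.

Let $Y\in\dAn$ have an ordinary affinoid space as its truncation, and let $a\colon S_j\to\Gamma(Y)$. Put $Y_a=Y\times_{E_j}\pt$. By (P4), $i\colon Y_a\to Y$ is a closed immersion. Its truncation is the zero locus of $a$ in $\trunc Y$ if $j=0$, and is an isomorphism if $j>0$. By (P4) and \eqref{eq:origin}, we have $\cO_{Y_a}\simeq i^{-1}(\cO_Y\otimes_{S_j}k)$. The sheaf $\cO_Y\otimes_{S_j}k$ vanishes on the open complement of $Y_a$, so it is equivalent to $i_*\cO_{Y_a}$.

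Since $S_j$ is noetherian, $k$ is an almost perfect $S_j$-module. Hence $\Gamma(Y)\otimes_{S_j}k$ has finitely generated homotopy groups over $\pi_0\Gamma(Y)$, and Lemma \ref{lem:tate}(ii) gives
\[ \Gamma(Y_a)\simeq\Gamma(Y)\otimes_{S_j}k. \]
For $Y'=Y_a$, the top row of \eqref{eq:cartesian} is therefore obtained from the bottom row by taking fibers over $0\in\Map(S_j,\Gamma(Z))$. So $Y_a\to Y$ is $\Gamma$-cartesian.

\emph{Step 2: approximating $A$.}
We construct $\Gamma$-cartesian closed immersions
\[ \cdots\to X_2\to X_1\to X_0=\bD^n \]
and compatible morphisms $\Gamma(X_j)\to A$ with $j$-connective fiber. For $j=0$ we use the given morphism.

Suppose that $X_j$ is constructed, and put $B=\Gamma(X_j)$. Choose finitely many generators of the $\pi_0B$-module $\pi_j\fib(B\to A)$. Each of them gives a morphism $a\colon S_j\to B$ together with a morphism of $B$-algebras $B\otimes_{S_j}k\to A$. Apply Step 1 to these morphisms in succession. We obtain $X_{j+1}\to X_j$ and a factorization $B\to B'\to A$ with $B'=\Gamma(X_{j+1})$. In the cofiber sequence
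\[ \fib(B\to B')\to\fib(B\to A)\to\fib(B'\to A), \]
the first two terms are $j$-connective. The first arrow is surjective on $\pi_j$, because its image contains the chosen generators. So the third term is $(j+1)$-connective.

\emph{Step 3: passing to the limit.}
The spaces $X_j$ with $j\ge1$ all have truncation $\Sp\pi_0A$, so they share the same $\infty$-topos $\cX$. Let $\cO^{\mathrm{an}}$ be the objectwise colimit of the functors $\cO^{\mathrm{an}}_{X_j}\colon\Tan\to\cX$. Filtered colimits in an $\infty$-topos commute with finite limits and preserve effective epimorphisms. Therefore $\cO^{\mathrm{an}}$ is a $\Tan$-structure, and it is the colimit in the $\infty$-category of $\Tan$-structures and local morphisms. The same holds after any inverse image. So $X_A=(\cX,\cO^{\mathrm{an}})$ satisfies
\[ \Map(Z,X_A)\simeq\lim_j\Map(Z,X_j). \]
For $j>i$, the sheaf $\pi_i\cO_{X_j}$ is the coherent sheaf attached to $\pi_iA$. Hence $X_A$ is a derived affinoid space with truncation $\Sp\pi_0A$. Lemma \ref{lem:tate}(i) gives $\Gamma(X_A)\simeq\colim_j\Gamma(X_j)\simeq A$. The square \eqref{eq:cartesian} for $X_A\to\bD^n$ is the limit of the squares for $X_j\to\bD^n$, so it is a pullback.
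\end{proof}

\begin{thm}[Recognition principle]\label{thm:recognition}
Let $\cE$ be an $\infty$-category with functors $G\colon\dAfd\to\cE$ and $\Gamma'\colon\cE\op\to\CAlg_k\afd$, and with an equivalence $\Gamma'\circ G\simeq\Gamma$. Assume the following:
\begin{enumerate}[(a)]
\item The functor $\Gamma'$ is conservative.
\item For all $Z\in\cE$ and $n\ge0$, pulling back the coordinates gives an equivalence $\Map_\cE(Z,G(\bD^n))\simeq(\Gamma'(Z)^\circ)^n$.
\item The functor $G$ sends the morphisms $X_A\to\bD^n$ of Proposition \ref{prop:cells} to $\Gamma'$-cartesian morphisms.
\end{enumerate}
Then $G$ is an equivalence.
\end{thm}

\begin{proof}
Let $Z\in\cE$ and $A=\Gamma'(Z)$. Choose a surjection $T_n\to\pi_0A$. By (b), the images of the coordinates define a morphism $Z\to G(\bD^n)$. The induced morphism $T_n\to A$ lifts the chosen surjection, by automatic continuity. By (c), the identity of $A$ determines a morphism $Z\to G(X_A)$. It is an equivalence by (a). So $G$ is essentially surjective.

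The identity functor of $\dAfd$ satisfies (a), (b) and (c), by Lemma \ref{lem:tate}, Lemma \ref{lem:disc} and Proposition \ref{prop:cells}. By the previous paragraph, every derived affinoid space is thus equivalent to some $X_A$. For $Z\in\dAfd$, both $\Map(Z,X_A)$ and $\Map_\cE(G(Z),G(X_A))$ are identified with
\[ (\Gamma(Z)^\circ)^n\times_{\Map(T_n,\Gamma(Z))}\Map(A,\Gamma(Z)), \]
compatibly with $G$. So $G$ is fully faithful.
\end{proof}

\begin{rem}\label{rem:affinoid}
Since every $X\in\dAfd$ is of the form $X_A$, its truncation is $\Phi(\Sp\pi_0\Gamma(X))$ as a $\Tan$-structured $\infty$-topos.
\end{rem}

\section{Comparison with derived affinoid algebras}\label{sec:algebras}

In this section, we prove Theorem \ref{intro:algebras}. The field $k$ is arbitrary.

\subsection{Derived affinoid algebras}

Let $\cV$ be the category of solid $k$-vector spaces, or the left heart of the category of non-archimedean Ind-Banach spaces over $k$. In both cases we fix a cardinality bound, as usual. Let $\CAlg(\cV)$ be the $\infty$-category of animated commutative algebras in $\cV$. We only need the following three properties.
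\begin{enumerate}
\item[(V1)] The $\infty$-category $\CAlg(\cV)$ is presentable, and its discrete objects are the commutative algebras in $\cV$. The forgetful functor to $\mathcal D_{\ge0}(\cV)$ is conservative, preserves sifted colimits, and sends pushouts to relative tensor products.
\item[(V2)] The unit of $\cV$ is compact projective, with endomorphism ring $k$. So the functor $M\mapsto M(*)=\RHom(\mathbf 1,M)$ from $\mathcal D(\cV)$ to $\mathcal D(k)$ is $t$-exact and preserves colimits. It has a symmetric monoidal left adjoint, and the adjunction lifts to $\CAlg_k\rightleftarrows\CAlg(\cV)$.
\item[(V3)] Banach spaces of countable type embed into $\cV$ by a fully faithful $k$-linear functor $V\mapsto\ul V$. This functor is symmetric monoidal for the completed tensor product and the derived tensor product of $\mathcal D(\cV)$.
\end{enumerate}

Properties (V1) and (V2) belong to the formalism of derived algebraic contexts \cite[\S 4.2]{Rak}. For Ind-Banach spaces, see \cite[Chapter 5]{BKK} and \cite[Theorem B(iv)]{BHK}. For solid vector spaces (see \cite[Appendix A]{Bos1}), the free objects on profinite sets are compact projective generators. They are stable under tensor products and symmetric powers, which correspond to $S\times S'$ and $S^d/\Sigma_d$.

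For (V3), recall that a Banach space of countable type is finite-dimensional or isomorphic to $c_0(\mathbb N)$, and that its closed subspaces are complemented \cite[Propositions 10.4 and 10.5]{Sch}. In the Ind-Banach case, these spaces are among the projective generators. In the solid case, $c_0(\mathbb N)$ is obtained from $\bigoplus_{\mathbb N}k^\circ$ by $\varpi$-adic completion and inversion of $\varpi$. The assertion on tensor products then holds because the solid tensor product over $k^\circ$ of two connective derived $\varpi$-complete modules is derived $\varpi$-complete \cite[A.3]{Bos2}.

We omit the left adjoint of (V2) from the notation. For $R\in\CAlg(\cV)$ and an $R(*)$-module $M$, we have
\[ (R\otimes_{R(*)}M)(*)\simeq M, \]
since both sides preserve colimits in $M$ and agree for $M=R(*)$.

\begin{defin}
An object $R\in\CAlg(\cV)$ is a \emph{derived affinoid algebra} if $\pi_0R\simeq\ul B$ for a $k$-affinoid algebra $B$, and each $\ul B$-module $\pi_jR$ is isomorphic to $\ul M$ for a finite $B$-module $M$ with its canonical topology. These objects span a full subcategory $\CAlg\afd(\cV)$.
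\end{defin}

\begin{lem}\label{lem:modules}
\leavevmode
\begin{enumerate}[(i)]
\item Let $B$ be an affinoid algebra, and $M$ a connective $B$-module with finitely generated homotopy groups. Then $\pi_j(\ul B\otimes_BM)\simeq\ul{\pi_jM}$. In particular, $\ul{T_n}\otimes_{T_n}A\in\CAlg\afd(\cV)$ whenever $A\in\CAlg_k\afd$ and $T_n\to A$ is surjective on $\pi_0$.
\item The functor $R\mapsto R(*)$ restricts to a conservative functor $\CAlg\afd(\cV)\to\CAlg_k\afd$.
\item The multiplication $\ul{T_n}\otimes_{P_n}\ul{T_n}\to\ul{T_n}$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose first that $M$ is discrete, and choose a resolution by finite free $B$-modules. Submodules of finite $B$-modules are closed, hence complemented as Banach spaces. So the augmented resolution is split exact as a complex of Banach spaces, and it remains exact in $\cV$. This gives $\ul B\otimes_BM\simeq\ul M$. The general case follows from the Postnikov filtration, because $\ul B\otimes_B-$ is right $t$-exact.

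(ii) By (V3), a morphism in $\CAlg\afd(\cV)$ induces continuous linear maps of Banach spaces on homotopy objects. If they are bijective, they are isomorphisms by the open mapping theorem.

(iii) By (V3), the source is $\ul{T_{2n}}\otimes_{P_{2n}}P_n$. The equations of the diagonal form a regular sequence in $T_{2n}$ with quotient $T_n$. So the source is $\ul{T_{2n}}\otimes_{T_{2n}}T_n$, which is $\ul{T_n}$ by (i).
\end{proof}

\begin{lem}\label{lem:disc-V}
For $R\in\CAlg\afd(\cV)$, we have $\Map(\ul{T_n},R)\simeq(R(*)^\circ)^n$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:modules}(iii), $P_n\to\ul{T_n}$ is an epimorphism in $\CAlg(\cV)$. So $\Map(\ul{T_n},R)$ is a union of components of $\Map(P_n,R)=R(*)^n$. These components are power-bounded, since they come from homomorphisms $T_n\to\pi_0R(*)$.

Conversely, let $P_n\to R$ be given by power-bounded elements, and put $R'=R\otimes_{P_n}\ul{T_n}$. The composite $P_n\to\pi_0R$ factors through $\ul{T_n}$. So Lemma \ref{lem:modules}(iii) shows that $\pi_0R\to\pi_0R\otimes_RR'$ is an equivalence. The cofiber $C$ of $R\to R'$ is thus a connective $R$-module with $\pi_0R\otimes_RC\simeq0$. A lowest nonzero homotopy object of $C$ would survive in this tensor product, so $C\simeq0$. Hence $P_n\to R$ extends to $\ul{T_n}\to R'\simeq R$.
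\end{proof}

\subsection{The comparison functor}

\begin{construction}
For $X\in\dAfd$, let $J(X)$ be the opposite of the $\infty$-category of polydiscs $\bD^m$, $m\ge0$, equipped with a morphism $X\to\bD^m$. By (P2) it has finite coproducts, so it is sifted. We put
\[ \Gamma_\cV(X)=\colim_{(X\to\bD^m)\in J(X)}\ul{T_m}\in\CAlg(\cV). \]
In other words, $\Gamma_\cV\colon\dAfd\op\to\CAlg(\cV)$ is the left Kan extension of $\bD^m\mapsto\ul{T_m}$.
\end{construction}

\begin{lem}\label{lem:formula}
There is a natural equivalence $\Gamma_\cV(X)(*)\simeq\Gamma(X)$. For every closed immersion $e\colon X\to\bD^n$, the induced morphism
\[ \ul{T_n}\otimes_{T_n}\Gamma(X)\longrightarrow\Gamma_\cV(X) \]
is an equivalence. In particular, $\Gamma_\cV(X)$ is a derived affinoid algebra.
\end{lem}

\begin{proof}
By (V1) and (V2), $\Gamma_\cV(X)(*)\simeq\colim_{J(X)}T_m$. Let $D_r\subset\bA^1$ be the closed disc of radius $|\varpi|^{-r}$. By Lemma \ref{lem:disc}, the underlying space of $\Gamma(Y)$ is $\colim_r\Map(Y,D_r)$, naturally in $Y\in\dAfd$. Since $D_r\simeq\bD^1$, the Yoneda lemma gives
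\[ \colim_{J(X)}\Map(\bD^m,D_r)\simeq\Map(X,D_r). \]
Taking the colimit over $r$, we obtain $\colim_{J(X)}T_m\simeq\Gamma(X)$.

Consider the functor $Q$ on $J(X)$ sending $X\to\bD^m$ to $\ul{T_m}\otimes_{T_m}\Gamma(X)$. As $J(X)$ is sifted, the first assertion gives $\colim Q\simeq\Gamma_\cV(X)$. The forgetful functor $J(X)_{e/}\to J(X)$ is right adjoint to the coproduct with $e$, so it is cofinal.

For an object $X\to\bD^m\to\bD^n$ of $J(X)_{e/}$, the morphism $T_m\to\pi_0\Gamma(X)$ is surjective. By Lemma \ref{lem:modules}(i), the restriction of $Q$ to $J(X)_{e/}$ takes values in $\CAlg\afd(\cV)$. Since $Q(-)(*)$ is constant with value $\Gamma(X)$, Lemma \ref{lem:modules}(ii) shows that this restriction inverts every arrow. Its colimit is therefore its value $Q(e)$ on the initial object.
\end{proof}

\begin{thm}\label{thm:algebras}
The functor $\Gamma_\cV\colon\dAfd\op\to\CAlg\afd(\cV)$ is an equivalence. It sends $\Sp B$ to $\ul B$ for every affinoid algebra $B$. It sends fiber products of derived affinoid spaces, formed in $\dAn$, to pushouts in $\CAlg(\cV)$.
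\end{thm}

\begin{proof}
Apply Theorem \ref{thm:recognition} with $\cE=\CAlg\afd(\cV)\op$ and $\Gamma'(R)=R(*)$. Conditions (a), (b) and (c) follow from Lemmas \ref{lem:modules}(ii), \ref{lem:disc-V} and \ref{lem:formula} respectively. The natural morphism $\Gamma_\cV(\Sp B)\to\ul B$ is an equivalence by Lemma \ref{lem:modules}(ii).

By (P4), $\dAfd$ is closed under fiber products in $\dAn$. So it remains to prove that $\CAlg\afd(\cV)$ is closed under pushouts in $\CAlg(\cV)$. By what precedes, a derived affinoid algebra $R$ receives a morphism from some $\ul{T_n}$ that is surjective on $\pi_0$, and any such morphism gives $R\simeq\ul{T_n}\otimes_{T_n}R(*)$.

Let $R'\simeq\ul{T_m}\otimes_{T_m}R'(*)$ be a second derived affinoid algebra. By (V3), we have $R\otimes R'\simeq\ul{T_{n+m}}\otimes_{T_{n+m}}A$, where
\[ A=\big(T_{n+m}\otimes_{T_n}R(*)\big)\otimes_{T_{n+m}}\big(T_{n+m}\otimes_{T_m}R'(*)\big). \]
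The algebra $A$ is almost perfect over $T_{n+m}$, and $\pi_0A$ is a quotient of $T_{n+m}$. So $R\otimes R'$ is a derived affinoid algebra, by Lemma \ref{lem:modules}(i).

Next, let $R'\leftarrow R\to R''$ be a diagram of derived affinoid algebras, with $R\to R''$ surjective on $\pi_0$. Then $R''\simeq R\otimes_{R(*)}R''(*)$, whence
\[ R'\otimes_RR''\simeq\ul{T_m}\otimes_{T_m}\big(R'(*)\otimes_{R(*)}R''(*)\big). \]
Since $R''(*)$ is almost perfect over $R(*)$, Lemma \ref{lem:modules}(i) applies again. The general case follows from these two, by the formula $R'\otimes_RR''\simeq(R'\otimes R'')\otimes_{R\otimes R}R$.
\end{proof}

Call a morphism $R\to R'$ of derived affinoid algebras \emph{étale} if $\pi_0R\to\pi_0R'$ is an étale morphism of affinoid algebras and
\[ \pi_0R'(*)\otimes_{\pi_0R(*)}\pi_jR(*)\xrightarrow{\ \sim\ }\pi_jR'(*)\qquad\text{for all }j. \]
A family of étale morphisms is a covering if it induces an étale covering of $\Sp\pi_0R$.

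\begin{cor}\label{cor:sheaves}
The $\infty$-category $\dAn$ embeds fully faithfully into the $\infty$-category of étale sheaves on $\CAlg\afd(\cV)\op$.
\end{cor}

\begin{proof}
By (P3), a morphism $f\colon X\to Y$ in $\dAfd$ is étale if and only if $\trunc f$ is étale and all the maps $f^{-1}\pi_j\cO_Y\to\pi_j\cO_X$ are isomorphisms. By (P1) and Lemma \ref{lem:tate}, this means that $\Gamma_\cV(f)$ is étale. So $\Gamma_\cV$ is an equivalence of sites. Finally, the functor of points embeds $\dAn$ fully faithfully into étale sheaves on $\dAfd$ \cite[Proposition 7.6]{PY}.
\end{proof}

\section{The case of \texorpdfstring{$F$}{F}-finite fields}\label{sec:finite}

In this section, we assume that $k$ is $F$-finite of characteristic $p$. We prove conditions (ii) and (vii) of Theorem \ref{intro:naive}. Conditions (iii)--(vi) follow from (ii).

\begin{lem}\label{lem:frobenius}
If $\Sp B\to\bD^n$ is étale, then $\LL_{B/P_n}\simeq0$.
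\end{lem}

\begin{proof}
Since $k^{1/p}$ is finite over $k$, a basis of $P_n^{1/p}$ over $P_n$ is also a basis of $T_n^{1/p}=k^{1/p}\langle x_1^{1/p},\dots,x_n^{1/p}\rangle$ over $T_n$. The ring $B$ is reduced, and the relative Frobenius of $B$ over $P_n$ takes the form
\[ \rho\colon B\otimes_{P_n}P_n^{1/p}=B\otimes_{T_n}T_n^{1/p}\longrightarrow B^{1/p}. \]
Its source and target are $k^{1/p}$-affinoid algebras étale over $T_n^{1/p}$, so $\rho$ is étale. The $p$-th power of any element of the source or of the target lies in $B$. Thus $\rho$ is integral, hence finite \cite[6.3.5]{BGR}, and it induces a universal homeomorphism of prime spectra. A finite étale universal homeomorphism is an isomorphism.

The tensor product above is derived, because $P_n^{1/p}$ is free over $P_n$. A morphism of $\mathbb F_p$-algebras whose derived relative Frobenius is an isomorphism has vanishing cotangent complex \cite[Lemma 6.5.13]{GR}. This proves the lemma.
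\end{proof}

\begin{lem}\label{lem:disc-naive}
For $A\in\CAlg_k\afd$ and $Z\in\nAfd$, pulling back the coordinates gives equivalences
\[ \Map_{\CAlg_k}(T_n,A)\simeq(A^\circ)^n,\qquad\Map_{\LRT}(Z,\bD^n)\simeq(\Gamma(Z)^\circ)^n. \]
\end{lem}

\begin{proof}
The second assertion holds for $\trunc Z$ by (P1). So it suffices to compare the fibers of its two sides over a given $f\colon\trunc Z\to\bD^n$. These are the spaces of lifts to $\cO_Z$ of
\[ f^{-1}\cO_{\bD^n}\to\pi_0\cO_Z\qquad\text{and of}\qquad P_n\to\pi_0\cO_Z \]
respectively. Here we use that being local is a condition on $\pi_0$.

Fix a lift $P_n\to\cO_Z$. By Lemma \ref{lem:tate}(i), $\cO_Z$ is the limit of its Postnikov tower, which is a tower of square-zero extensions of $P_n$-algebras. The cotangent complex commutes with sheafification and inverse images, so $\LL_{f^{-1}\cO_{\bD^n}/P_n}\simeq0$ by Lemma \ref{lem:frobenius}. The space of $P_n$-linear lifts of $f^{-1}\cO_{\bD^n}\to\pi_0\cO_Z$ is therefore contractible, as required.

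The first assertion holds for $\pi_0A$ by the universal property of the Tate algebra. It follows for $A$ in the same way, from $\LL_{T_n/P_n}\simeq0$.
\end{proof}

\begin{prop}\label{prop:affinoid-naive}
The functors $\Gamma\colon\dAfd\op\to\CAlg_k\afd$ and $(-)\alg\colon\dAfd\to\nAfd$ are equivalences.
\end{prop}

\begin{proof}
We apply Theorem \ref{thm:recognition}. For the first functor, we take $\Gamma'$ to be the identity. Then (a) and (c) are trivial, and (b) is Lemma \ref{lem:disc-naive}. For the second functor, we take $\Gamma'=\Gamma$. Then (a) and (b) are Lemmas \ref{lem:tate}(iii) and \ref{lem:disc-naive}. It remains to check (c).

Let $i\colon X_A\to\bD^n$ be as in Proposition \ref{prop:cells}. By Lemma \ref{lem:tate}, the morphism $\cO_{\bD^n}\otimes_{T_n}A\to i_*\cO_{X_A}$ is an equivalence on every affinoid étale over $\bD^n$, so it is an equivalence. The open complement $U$ of $X_A$ is the union of the loci where an element of $\ker(T_n\to\pi_0A)$ is invertible.

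Let $Z\in\nAfd$ and $g\colon Z\to\bD^n$. We must compare the space of lifts of $g$ to $X_A\alg$ with $\Map_{T_n}(A,\Gamma(Z))$. Both are empty unless $g^{-1}U$ is the initial object. In that case, the geometric morphism $g$ factors uniquely as $i\circ h$, and
\[ h^{-1}\cO_{X_A}\simeq g^{-1}i_*\cO_{X_A}\simeq g^{-1}\cO_{\bD^n}\otimes_{T_n}A. \]
The lifts of $g$ are the morphisms of $g^{-1}\cO_{\bD^n}$-algebras from this sheaf to $\cO_Z$. They are automatically local, because $T_n\to\pi_0A$ is surjective. By adjunction, they form the space $\Map_{T_n}(A,\Gamma(Z))$.
\end{proof}

\begin{thm}\label{thm:finite}
The functor $(-)\alg\colon\dAn\to\nAn$ is an equivalence.
\end{thm}

\begin{proof}
Let $Z,Y\in\dAn$, with underlying $\infty$-topoi $\cZ$ and $\cY$. We show that $\Map(Z,Y)\to\Map(Z\alg,Y\alg)$ is an equivalence on the fibers over each geometric morphism $f\colon\cZ\to\cY$. This map of fibers is obtained by taking global sections of a morphism $\alpha$ of sheaves on $\cZ$. The source of $\alpha$ is the sheaf of local morphisms $f^{-1}\cO_Y^{\mathrm{an}}\to\cO_Z^{\mathrm{an}}$, and its target is the sheaf of local morphisms $f^{-1}\cO_Y\to\cO_Z$.

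Suppose given $U\in\cZ$, $V\in\cY$ and a morphism $U\to f^{-1}V$, with $Z_U$ and $Y_V$ derived affinoid. Then $\alpha(U)$ is the map induced by
\[ \Map(Z_U,Y_V)\to\Map(Z_U\alg,Y_V\alg) \]
on the fibers over $\cZ_{/U}\to\cY_{/V}$. It is an equivalence by Proposition \ref{prop:affinoid-naive}. Every object of $\cZ$ is covered by such objects $U$, and $\cZ$ is hypercomplete. So $\alpha$ is an equivalence, and algebraization is fully faithful.

Now let $X=(\cX,\cO_X)\in\nAn$. For $U\in\cX$, let $\mathcal S(U)$ be the space of $\Tan$-structures on $\cX_{/U}$ together with an identification of their algebraization with $\cO_X|_U$. The axioms of a $\Tan$-structure are local, so $\mathcal S$ is a sheaf on $\cX$. By the definition of $\dAn$, the space $\mathcal S(U)$ is the fiber over $X_U$ of the map induced by algebraization on maximal subgroupoids. By full faithfulness, it is empty or contractible. By Proposition \ref{prop:affinoid-naive}, it is nonempty when $X_U\in\nAfd$. Thus $\mathcal S$ is the final sheaf, and $X$ lies in the essential image.
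\end{proof}

\section{Counterexamples over the other fields}\label{sec:counter}

In this section, we assume that $k$ is not $F$-finite. We show that each of the conditions (iii)--(vii) of Theorem \ref{intro:naive} fails. Then (ii) fails as well, and the proof of that theorem will be complete.

\subsection{Derivations violating the chain rule}

For $n\ge1$, consider the \v Cech complex
\begin{equation}\label{eq:cech}
P_n\to\bigoplus_iP_n[x_i^{-1}]\to\cdots\to P_n[(x_1\cdots x_n)^{-1}].
\end{equation}
Its only cohomology module $I_n$ sits in cohomological degree $n$. It is the injective hull of $k$ over $k[\![x_1,\dots,x_n]\!]$, and its socle is generated by the class $e_n$ of $(x_1\cdots x_n)^{-1}$. Projecting \eqref{eq:cech} onto its first term gives a morphism $\eta\colon I_n\to P_n[n]$.

\begin{lem}\label{lem:gamma}
There exists $\gamma\in T_1$ with the following property. For every $n\ge1$, there is a $P_n$-linear derivation $\delta\colon k[\![x_1,\dots,x_n]\!]\to I_n$ with $\delta(\gamma(x_1))=e_n$.
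\end{lem}

\begin{proof}
Put $K=k(\!(x)\!)$. We first find $\gamma\in T_1$ with $d\gamma\ne0$ in $\Omega_{K/k(x)}$. In characteristic zero, this means that $\gamma$ is transcendental over $k(x)$. In characteristic $p$, it means that $\gamma$ does not lie in the compositum $k(x)K^p$ \cite[Theorem 26.5]{Mat}.

In characteristic zero, take $\gamma=\exp(ax)$ with $a\neq0$ small enough. In characteristic $p$, we have $[k:k^p]=\infty$. Choose $a_0,a_1,\ldots\in k$ linearly independent over $k^p$. After multiplying them by powers of $\varpi^p$, we may assume that $a_m\to0$. Take $\gamma=\sum a_mx^m$. The field $k(x)K^p$ is contained in the union of the fields $k'(\!(x)\!)$, where $k'\subset k$ is finite over $k^p$. So it does not contain $\gamma$.

Setting $x_2=\dots=x_n=0$, we see that $d\gamma(x_1)\ne0$ in $\Omega_{k[\![x_1,\dots,x_n]\!]/P_n}$. The cyclic submodule generated by this element maps onto $ke_n$, by $d\gamma(x_1)\mapsto e_n$. Since $I_n$ is injective, this map extends to the whole module.
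\end{proof}

We fix $\gamma$ and the derivations $\delta$. We write $x=x_1$ and $\gamma=\gamma(x_1)$, and we denote by $\gamma'$ the derivative of $\gamma$.

\begin{construction}\label{con:phi}
Let $U_n\subset\bD^n$ be the union of the domains $\{|x_i|=1\}$. Let $Y_n$ be obtained by gluing two copies $D'$ and $D''$ of $\bD^n$ along $U_n$. It is a smooth, quasi-compact and quasi-separated $k$-analytic space, with an étale morphism $Y_n\to\bD^n$.

Let $\Sp B\to Y_n$ be étale. Then $k'=B/(x_1,\dots,x_n)$ is a finite étale $k$-algebra. The $(x_1,\dots,x_n)$-adic completion of $B$ is canonically $k'\otimes_kk[\![x_1,\dots,x_n]\!]$, and $B\otimes_{P_n}I_n=k'\otimes_kI_n$. Restrict $\mathrm{id}\otimes\delta$ to $B$, and multiply it by the idempotent of $k'$ supported over the origin of $D'$. This is functorial in $B$, so it defines a $P_n$-linear derivation
\[ \partial\colon\cO_{Y_n}\longrightarrow\cO_{Y_n}\otimes_{P_n}I_n. \]
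We denote by $\varphi_n$ the composite
\[ \LL_{\cO_{Y_n}/k}\xrightarrow{\ \partial\ }\cO_{Y_n}\otimes_{P_n}I_n\xrightarrow{\ \eta\ }\cO_{Y_n}[n]. \]
A global function $h$ on $Y_n$ gives a class $\varphi_n(dh)\in H^n(Y_n,\cO)$.
\end{construction}

\begin{lem}\label{lem:chain}
We have $\varphi_n(dx)=0$ and $\varphi_n(d\gamma)\ne0$.
\end{lem}

\begin{proof}
The first assertion holds because $\partial x=0$. For an $\cO_{Y_n}$-module $\cF$, the Mayer--Vietoris square gives
\[ C(\cF)\coloneqq\fib\big(\RG(D',\cF)\to\RG(U_n,\cF)\big)\simeq\fib\big(\RG(Y_n,\cF)\to\RG(D'',\cF)\big). \]
For $\cF=\cO$, pulling back along $Y_n\to\bD^n$ splits the restriction to $D''$. So $H^n(C(\cO))\to H^n(Y_n,\cO)$ is injective. Moreover $C(\cO\otimes_{P_n}I_n)\simeq I_n$, and the global section $\partial\gamma$ is the image of $e_n$. So it suffices to show that the morphism $I_n[-n]\to C(\cO)$ induced by $\eta$ does not kill $e_n$.

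By Tate acyclicity, $C(\cO)$ is represented by the complex
\[ T_n\to\bigoplus_iT_n\langle x_i^{-1}\rangle\to\cdots\to T_n\langle(x_1\cdots x_n)^{-1}\rangle. \]
The morphism $I_n[-n]\to C(\cO)$ agrees with the inclusion of \eqref{eq:cech} into this complex. Indeed, both lift the composite $I_n[-n]\to P_n\to T_n$, and such a lift is unique because $\RHom_{P_n}(I_n,\RG(U_n,\cO))\simeq0$. This vanishing holds since $\RG(U_n,\cO)$ is built from finitely many modules, on each of which some $x_i$ is invertible. Finally, $(x_1\cdots x_n)^{-1}$ is not a coboundary, because the coefficient of this monomial in any coboundary is zero.
\end{proof}

\subsection{Fullness and essential surjectivity}

Recall the space $E_1=\pt\times_{\bA^1}\pt$ and the algebra $S_1\simeq k\oplus k[1]$ from the proof of Proposition \ref{prop:cells}. By (P4), for every $Y\in\An$, the product $Y\times E_1$ has the same $\infty$-topos as $Y$. Its structure sheaf is the split square-zero extension $\cO_Y\otimes_kS_1\simeq\cO_Y\oplus\cO_Y[1]$.

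\begin{prop}\label{prop:not-full}
There is a morphism $q\colon(\bD^1\times E_1)\alg\to\bD^1$ in $\nAfd$ such that $\Gamma(q)$ is not induced by any morphism $\bD^1\times E_1\to\bD^1$ in $\dAfd$. In particular, conditions (iv) and (vii) of Theorem \ref{intro:naive} fail.
\end{prop}

\begin{proof}
The restriction of $\varphi_1$ to $D'=\bD^1$ defines a section $\cO\to\cO\oplus\cO[1]$, hence a morphism $q$. The section $\Gamma(q)\colon T_1\to T_1\oplus T_1[1]$ is classified by the composite
\begin{equation}\label{eq:global-class}
\LL_{T_1/k}\xrightarrow{\ \delta\ }I_1=T_1[x^{-1}]/T_1\longrightarrow T_1[1].
\end{equation}
Suppose that $\Gamma(q)$ comes from a morphism in $\dAfd$. That morphism pulls $x$ back to $x$, so it is the projection, by Lemma \ref{lem:disc}. Then \eqref{eq:global-class} vanishes, and $\delta|_{T_1}$ lifts to a $k$-linear derivation $\theta\colon T_1\to T_1[x^{-1}]$. Since $\delta x=0$, we have $\theta(x)\in T_1$.

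The derivation $\theta-\theta(x)\frac{d}{dx}$ kills $P_1$. As $T_1=P_1+(x-1)^{m+1}T_1$ for all $m$, it takes values in $\bigcap_m(x-1)^mT_1[x^{-1}]$, which is zero by Krull's intersection theorem. Hence $\theta(\gamma)=\theta(x)\gamma'\in T_1$. This contradicts $\delta\gamma\neq0$.
\end{proof}

\begin{prop}\label{prop:not-surjective}
There is a naive derived $k$-analytic space with truncation $Y_2$ and $1$-truncated structure sheaf that is not an algebraization.
\end{prop}

\begin{proof}
Let $\mathcal B=\cO\times_{\cO\oplus\cO[2]}\cO$ be the square-zero extension of $\cO=\cO_{Y_2}$ by $\cO[1]$ classified by $\varphi_2$. It defines a naive derived $k$-analytic space. A global function $h$ on $Y_2$ lifts to a global section of $\mathcal B$ if and only if $\varphi_2(dh)=0$. By Lemma \ref{lem:chain}, $x$ lifts and $\gamma$ does not.

Suppose that this space is $X\alg$ for some $X\in\dAn$. By Lemma \ref{lem:disc}, a lift of $x$ defines a morphism $X\to\bD^1$. By (P1), it restricts to $x\colon Y_2\to\bD^1$ on $\trunc(X\alg)$. So the pullback of $\gamma\in T_1$ to $X$ is a lift of the function $\gamma$ on $Y_2$, a contradiction.
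\end{proof}

\subsection{Uniqueness of analytic structures and faithfulness}

Put $Y=Y_1$ and $c=\varphi_1(d\gamma)\in H^1(Y,\cO_Y)$. We now build a thickening of $Y$ in which both $x$ and $\gamma$ appear as moduli. Let
\[ f(s,t,u,v)=v^6+u^2v^4+su^4v^2+tu^6,\qquad R=k[s,t,u,v]/(u^7,f). \]
The sequence $(u^7,f)$ is regular, $R$ is finite free over $k[s,t]$, and $u,v$ are nilpotent in $R$. Put $g=f(x,\gamma,u,v)$. Denote its partial derivatives by $g_u$, $g_v$ and $g_x=u^4v^2+\gamma'u^6$.

Let $W\subset Y\times\bA^2$ and $W_0\subset\bD^1\times\bA^2$ be defined by $u^7=g=0$. By (P4), these are also the derived zero loci. They are nilpotent thickenings of $Y$ and $\bD^1$, so they have the same étale $\infty$-topoi, and
\[ \cO_W=\cO_Y\otimes_{k[s,t]}R,\qquad\cO_{W_0}=\cO_{\bD^1}\otimes_{k[s,t]}R, \]
where $(s,t)\mapsto(x,\gamma)$. We put $H=H^1(W,\cO_W)$.

\begin{lem}\label{lem:moduli}
The class $cu^6\in H$ does not belong to $g_xH+g_uH+g_vH$.
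\end{lem}

\begin{proof}
Define an $\cO_Y$-linear map $\lambda\colon\cO_Y[u,v]\to\cO_Y$ as follows. It sends $u^{2i}v^{6-2i}$ to $l_i$ for $0\le i\le3$, where
\[ l_3=1,\qquad l_2=-\gamma',\qquad l_1=-2xl_2-3\gamma,\qquad l_0=-l_1-xl_2-\gamma, \]
and it kills all the other monomials.

The ideal $(u^7,g,g_x,g_u,g_v)$ is homogeneous in $u,v$. Its part of degree $6$ is spanned by $g$, $g_x$, $ug_u$, $vg_v$, $vg_u$ and $ug_v$. The map $\lambda$ kills the first three by the choice of the $l_i$. It kills the fourth since $vg_v=6g-ug_u$. It kills the last two since they involve only odd powers of $u$. So $\lambda$ induces a map $\cO_W\to\cO_Y$ vanishing on the ideal $(g_x,g_u,g_v)$. On cohomology, this map kills $g_xH+g_uH+g_vH$ and sends $cu^6$ to $c\ne0$.
\end{proof}

We will also use Taylor's formula in $T_2=k\langle x,y\rangle$:
\begin{equation}\label{eq:taylor}
\gamma(y)\equiv\gamma(x)+\gamma'(x)(y-x)\pmod{(y-x)^2}.
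\end{equation}

\begin{prop}\label{prop:not-injective}
There are two derived $k$-analytic spaces with truncation $W$ and $1$-truncated structure sheaves that are not equivalent, but have equivalent algebraizations.
\end{prop}

\begin{proof}
Let $Y'=Y\times E_1$, so that $\pi_0\Gamma(Y')=\cO(Y)\oplus H^1(Y,\cO_Y)$. For $b\in\{\gamma,\gamma+c\}$, let $W_b\in\dAn$ be the fiber over the origin of
\[ \big(u^7,f(x,b,u,v)\big)\colon Y'\times\bA^2\longrightarrow\bA^2. \]
The pullback of $W_b$ along the closed immersion $Y\to Y'$ is $W$. So $\trunc W_b=W$ and $\cO_{W_b}\otimes_{S_1}k\simeq\cO_W$, by (P4). The functions $u,v$ and the two equations give a morphism
\begin{equation}\label{eq:Wb}
\cO_{Y'}\otimes_{k[s,t]}R\longrightarrow\cO_{W_b},\qquad(s,t)\mapsto(x,b).
\end{equation}
It is a morphism of connective $S_1$-modules that becomes an equivalence after applying $-\otimes_{S_1}k$. So it is an equivalence.

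The derivation $\varphi_1$ defines a section $\cO_Y\to\cO_{Y'}$. Its $S_1$-linear extension is an endomorphism of $\cO_{Y'}$ inducing the identity on homotopy sheaves, hence an automorphism. By Lemma \ref{lem:chain}, it sends $(x,\gamma)$ to $(x,\gamma+c)$. So \eqref{eq:Wb} gives $W_\gamma\alg\simeq W_{\gamma+c}\alg$.

The space $W_\gamma\simeq W\times E_1$ retracts onto its truncation. We show that $X=W_{\gamma+c}$ does not. Suppose that $r\colon X\to W$ is a retraction in $\dAn$. By \eqref{eq:Wb}, there is a fiber sequence $\cO_W[1]\to\cO_X\to\cO_W$. It identifies $H$ with the kernel of $\pi_0\Gamma(X)\to\cO(W)$, which is a square-zero ideal. Let $x,\gamma,u,v\in\pi_0\Gamma(X)$ be the functions pulled back from $Y\times\bA^2$. By the definition of $X$, we have
\[ f(x,\gamma,u,v)=-cu^6. \]
Since $r$ is a retraction, there are $\xi,\mu,\nu\in H$ with
\[ r^*x=x+\xi,\qquad r^*u=u+\mu,\qquad r^*v=v+\nu. \]
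The two morphisms $X\to Y\to\bD^1$ and $X\xrightarrow{r}W\to\bD^1$ define a morphism $X\to\bD^2$ in $\dAn$. Pulling back \eqref{eq:taylor} along it gives $r^*\gamma=\gamma+\gamma'\xi$. As $g$ vanishes on $W$, we obtain
\[ 0=f(x+\xi,\gamma+\gamma'\xi,u+\mu,v+\nu)=-cu^6+g_x\xi+g_u\mu+g_v\nu. \]
This contradicts Lemma \ref{lem:moduli}.
\end{proof}

\begin{prop}\label{prop:not-faithful}
There are $Z\in\dAn$ and two non-homotopic morphisms $Z\to W_0$ whose algebraizations are homotopic.
\end{prop}

\begin{proof}
Let $Z=W\times X_{k\oplus k[2]}$, where the second factor is given by Proposition \ref{prop:cells} with $n=0$. By (P4), $\cO_Z\simeq\cO_W\oplus\cO_W[2]$, so $\pi_1\Gamma(Z)=H$. Let $w$ be the composite $Z\to W\to W_0$.

Let $M$ denote either $\Map_{\dAn}(Z,\bD^1)$ or $\Map_{\LRT}(Z\alg,\bD^1)$. In each case, the corresponding space of morphisms to $W_0$ is the fiber over the origin of
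\[ \Psi\colon M\times\Gamma(Z)^2\longrightarrow\Gamma(Z)^2,\qquad(q,a,b)\longmapsto\big(a^7,f(q^*x,q^*\gamma,a,b)\big). \]
In the first case, this holds because $W_0$ is a derived zero locus in $\bD^1\times\bA^2$. In the second case, it follows from $\cO_{W_0}=\cO_{\bD^1}\otimes_{k[s,t]}R$. The two descriptions are compatible with algebraization.

The group $\pi_1(\Gamma(Z)^2)=H\oplus H$ acts on the set of components of this fiber. The stabilizer of $w$ is the image of $\pi_1(\Psi)$, taken at the point $(q_0,u,v)$ determined by $w$. Let $w'\colon Z\to W_0$ be the translate of $w$ by $(0,cu^6)$ in $\dAn$.

Take first $M=\Map_{\dAn}(Z,\bD^1)$. By Lemma \ref{lem:disc}, $q\mapsto q^*x$ identifies $\pi_1M$ with $H$. Pull back \eqref{eq:taylor} along the morphisms $(q_0,q)\colon Z\to\bD^2$. Since polynomial maps act on $\pi_1\Gamma(Z)$ through their Jacobian matrices, we find that $q\mapsto q^*\gamma$ induces multiplication by $\gamma'$ on $\pi_1$. So the second component of $\pi_1(\Psi)$ is
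\[ (\xi,\mu,\nu)\longmapsto g_x\xi+g_u\mu+g_v\nu. \]
By Lemma \ref{lem:moduli}, $w'$ is not homotopic to $w$.

Take now $M=\Map_{\LRT}(Z\alg,\bD^1)$. The composite of $\varphi_1$ with $\cO_Y[1]\to\cO_W[1]$ is an element of $\pi_1\Map(\LL_{\cO_Y/k},\cO_W[2])$. It is thus a loop in the space of lifts of $\cO_Y\to\cO_W$ to $\cO_Z$. Since $q_0^{-1}\cO_{\bD^1}=\cO_Y$, it defines a class $\ell\in\pi_1M$. The images of $\ell$ under $q\mapsto q^*x$ and $q\mapsto q^*\gamma$ are $0$ and $\pm c$. Therefore $\pi_1(\Psi)(\ell,0,0)=(0,\pm cu^6)$, and the algebraizations of $w$ and $w'$ are homotopic.
\end{proof}

This completes the proof of Theorem \ref{intro:naive}.

\begin{rem}\label{rem:separated}
The spaces $Y_n$ are not separated. Proposition \ref{prop:not-full} involves only affinoids, and two of the other three failures also occur with quasi-compact separated truncations.

For Proposition \ref{prop:not-faithful}, replace $Y$ by $U_2$, mapping to $\bD^1$ by $x=x_1$. Pull back the derivation $\partial$ from $D'=\bD^1$ to a derivation $x^{-1}\cO_{\bD^1}\to\cO_{U_2}\otimes_{P_1}I_1$. Divide it by $x_2$, which acts invertibly on the target. The resulting class $c$ is the nonzero \v Cech class of $\pm(x_1x_2)^{-1}$. The proofs of Lemma \ref{lem:moduli} and Proposition \ref{prop:not-faithful} apply, with $x^{-1}\cO_{\bD^1}$ in place of $\cO_Y$ as the source of the derivation.

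For Proposition \ref{prop:not-surjective}, put $N=\LL_{\cO/P_3}$. The class $\varphi_3$ comes from a nonzero element of $\Ext^3_{Y_3}(N,\cO)$. By Mayer--Vietoris, $\Ext^2_{U_3}(N,\cO)$ or $\Ext^3_{\bD^3}(N,\cO)$ is nonzero. So $U_3$ or $\bD^3$ carries a nonsplit square-zero extension of $P_3$-algebras, by $\cO[1]$ or $\cO[2]$ respectively. It has no analytic structure, since the morphism to $\bA^3$ given by the coordinates would then split it.

We do not know whether Proposition \ref{prop:not-injective} has a variant with separated truncations, or whether Proposition \ref{prop:not-surjective} has a variant with affinoid truncation.
\end{rem}

\end{document}
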